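\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\iso}{\buildrel{\sim}\over{\longrightarrow}}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TP}{TP}
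\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\PC}{PC}
\newcommand{\hHP}{\operatorname{\widehat{HP}}}
\newcommand{\hTP}{\operatorname{\widehat{TP}}}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the range of the comparison between $\TP$ and $\HP$]
{On the exact range of the crystalline--de Rham comparison for DG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, modulo any power of $p$, the periodic topological cyclic homology of a DG category over a perfect field of characteristic $p$ computes the periodic cyclic homology of its liftings over a discrete valuation ring of ramification index $e\le p-1$. This includes liftings over the Witt vectors for $p=2$. The bound is optimal, and the $p$-adically completed comparison holds for all DG categories if and only if $e<p-1$. We also show that the comparison fails for some nilpotent divided power thickenings of the field.
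\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $k$ be a perfect field of characteristic $p$, with ring of Witt vectors $W$. Let $R$ be a local ring with residue field $k$ which is either Artinian or a complete discrete valuation ring of characteristic zero; in both cases $R$ is a finite $W$-algebra. A DG category $\tC$ over $R$, with $h$-flat complexes of morphisms, is a lifting of the DG category $\cC=\tC\otimes_R k$. We write $\hTP(\cC)$ and $\hHP(\tC/R)$ for the $p$-adic completions of Hesselholt's periodic topological cyclic homology (\cite{h}) and of the periodic cyclic homology. By a \emph{comparison isomorphism} we mean an isomorphism of spectra
\begin{equation}\label{comp}
\hTP(\cC)\otimes_W R\iso \hHP(\tC/R)
\end{equation}
which is $R$-linear on homotopy groups. Petrov and Vologodsky (\cite[Theorem 1]{pv}) constructed a natural comparison isomorphism for $R=W$ and $p>2$.

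Fix a complete discrete valuation ring $\cO$ of characteristic zero with residue field $k$, uniformizer $\pi$ and ramification index $e$, and put $\cO/\pi^\infty=\cO$. Our main theorem determines the quotients of $\cO$ over which (\ref{comp}) exists.

\begin{Th}\label{main}
Let $p$ be any prime, let $1\le n\le\infty$, and let $R=\cO/\pi^n$. Assume that one of the following conditions holds:
$$\text{\rm (a) } n\le p;\qquad \text{\rm (b) } e\le p-1 \text{ and } n<\infty;\qquad \text{\rm (c) } e<p-1.$$
Then there is a natural comparison isomorphism for all DG categories $\tC$ over $R$. If none of the conditions holds, then there is a DG algebra over $R$ for which the homotopy groups of the two sides of (\ref{comp}) are not isomorphic as graded $R$-modules.
\end{Th}

In particular, for $p=2$ and every $n<\infty$, a lifting of $\cC$ over $W/2^n$ gives a natural isomorphism
$$\TP(\cC)/2^n\iso \HP(\tC/(W/2^n)),$$
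but the corresponding assertion over $W$ is false, even if naturality is dropped. The next theorem describes what happens in the limit. For $a\in\cO$ let $A_a=\cO[t,\eps]$ be the graded commutative DG algebra with $t$ of degree $0$, $\eps$ of homological degree $1$, $\eps^2=0$ and $d\eps=a$.

\begin{Th}\label{boundary}
Let $R=\cO$ and $e=p-1$; for instance, let $p=2$ and $R=W$.
\begin{itemize}
\item[(i)] The DG algebras $A_0$ and $A_\pi$ have the same reduction to $k$, but the abelian groups $\hHP_1(A_0/\cO)$ and $\hHP_1(A_\pi/\cO)$ are not isomorphic. The two sides of (\ref{comp}) have non-isomorphic groups $\pi_1$ for $\tC=A_\pi$, and also for $\tC=\Perf(Y\times\bA^1)$, where $Y\subset\bP^2_\cO$ is the semistable conic $xy=\pi z^2$.
\item[(ii)] If the groups $\hHP_i(\tC/\cO)$ are $p$-adically separated, then $\tC$ admits a comparison isomorphism.
\item[(iii)] There is a natural comparison isomorphism on the category of those $\tC$ for which $\HH_i(\cC/k)$ is finite-dimensional for all $i$ and vanishes for $i\ll0$.
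\end{itemize}
\end{Th}

Part (iii) applies to smooth and proper DG categories, to finite flat algebras, and to perfect complexes on proper flat $\cO$-schemes with arbitrary singularities.

The bound $e\le p-1$ is the condition for $(\pi)\subset \cO$ to have divided powers. In the commutative theory, crystalline cohomology computes the de Rham cohomology of smooth liftings over every nilpotent divided power thickening (\cite{bo}), so one may expect (\ref{comp}) to hold in the same generality. It does not.

\begin{Th}\label{pd}
Let $p$ be any prime.
\begin{itemize}
\item[(i)] If $R$ is Artinian and its maximal ideal satisfies $\fm^p=0$, then there is a natural comparison isomorphism for all DG categories over $R$.
\item[(ii)] There exist a finite local $k$-algebra $R$, with a nilpotent divided power structure on $\fm$, and a DG algebra $\tC$ over $R$, such that the $R$-module $\HP_0(\tC/R)$ is isomorphic neither to $\pi_0(\hTP(\cC)\otimes_WR)$ nor to $\HP_0(\cC\otimes_kR/R)$.
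\end{itemize}
\end{Th}

Thus periodic cyclic homology is not a crystal, even for split nilpotent divided power thickenings of a point. We do not classify the Artinian rings over which the comparison holds; Definition \ref{divprod} gives a sufficient condition.

Let us outline the proofs. As in \cite{pv}, the map (\ref{comp}) comes from a composition
$$\hTP(\cC)\longrightarrow\hHP(\cC/R)\stackrel{\Lambda}{\longrightarrow}\hHP(\tC/R),$$
where $\Lambda$ is induced by a periodic cyclic cocycle on the $R$-algebra $k$. In \cite{pv} the cocycle is a homomorphism of $E_\infty$-algebras obtained from the Gauss--Manin connection, by analogy with Bhatt's description of crystalline cohomology (\cite{b}). For $p=2$ there is no such homomorphism (\cite[Remark 2.8]{pv}). We observe that multiplicativity is not needed: it is enough for the cocycle to have the correct reduction modulo $\fm$. In \S\ref{cocycle} we write down a cocycle whose $j$-th component carries the coefficient $\pi^j/j!$. It is a simple instance of the character of a homomorphism modulo an ideal, in the spirit of Quillen (\cite{q}).

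For $e=p-1$ the valuation of $\pi^j/j!$ is the sum of the digits of $j$ in base $p$, so the series diverges. However, the valuation is unbounded, and the series cut off at $j=p^n-1$ is a cocycle modulo $\pi^n$. This gives the positive results. The same valuation equals $1$ at every power of $p$, and this produces the element of order $p$ and infinite height behind Theorem \ref{boundary}(i). The ring in Theorem \ref{pd}(ii) is constructed using the connectivity of chessboard complexes.

\smallskip
The theorem of \cite{pv} has been refined in two ways. For $R=W$ with $k=\bF_p$ and $p$ odd, Devalapurkar and Raksit (\cite[Theorem 0.5.1]{dr}) gave an isomorphism which is lax symmetric monoidal and $\bZ_p^{tS^1}$-linear, and they noted that this multiplicative statement is false for $p=2$. We do not claim these additional structures for our isomorphisms. Mao (\cite{m}) proved a comparison for all $p$ between de-completed versions of $\TP$ and $\HP$, which agree with the usual ones on smooth and bounded DG categories. An unpublished proof by Scholze for smooth and proper categories is mentioned in \cite{pv}. Smooth and proper categories over ramified rings are studied by Matsumoto (\cite{mat}) from the point of view of $p$-adic Hodge theory, and other constructions of noncommutative crystalline cohomology are surveyed by Tsygan (\cite{ts}).

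\section{The augmentation of $\HH(k/R)$ revisited}\label{cocycle}
We use homological grading. Tensor products and Hochschild homology are derived, and $X/a$ denotes the cone of multiplication by $a$ on a complex or a spectrum $X$. ``Natural'' refers to morphisms of functors between $\infty$-categories. Let $\Mod_{R[S^1]}$ be the $\infty$-category of complexes of $R$-modules with an action of the circle. An $R$-module $L$ is given the trivial action, and $u\colon L\to L[2]$ denotes the periodicity morphism.

Let $\cD$ be an $\infty$-category with a functor to the DG categories over $R$; we denote its objects by $\tC$. We have in mind the category of all DG categories, a full subcategory of it, or a point. Consider the exact functor
$$T\colon \Mod_{R[S^1]}\to\Fun(\cD,\Mod_R),\qquad T(X)(\tC)=\bigl((\HH(\tC/R)\otimes_RX)^{tS^1}\bigr)^\wedge_p .$$
It takes $u$ to an isomorphism. By the K\"unneth formula and base change for Hochschild homology,
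$$T(R)=\hHP(\tC/R),\qquad T(k)=\HP(\cC/k),\qquad T(\HH(k/R))=\hHP(\cC/R),$$
and the truncation $\HH(k/R)\to k$ induces the canonical map $\hHP(\cC/R)\to\HP(\cC/k)$.

\begin{df}
A morphism $\Lambda\colon\hHP(\cC/R)\to\hHP(\tC/R)$ in $\Fun(\cD,\Mod_R)$ is \emph{admissible} if its composition with the reduction $T(R)\to T(k)$ is homotopic to the canonical map.
\end{df}

We construct admissible morphisms from a multilinear substitute for divided powers.

\begin{df}\label{divprod}
A system of \emph{divided products} on $R$ is a sequence of $R$-multilinear maps $\mu_j\colon\fm\times\dots\times\fm\to\fm$ in $j\geq1$ variables with the following two properties. First, with the convention $\mu_0=1$,
\begin{equation}\label{cyc}
\sum_{i=0}^{j}\mu_{j+1}(x_i,\dots,x_j,x_0,\dots,x_{i-1})=x_0\,\mu_j(x_1,\dots,x_j)\qquad\text{for all } j\ge0 .
\end{equation}
Second, for every $r$ the map $\mu_j$ takes values in $p^rR$ for $j\gg0$.
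\end{df}

For Artinian $R$ the second property says that $\mu_j=0$ for $j\gg 0$.

\begin{pr}\label{adm}
If $R$ has a system of divided products, then there is an admissible morphism on the category of all DG categories over $R$.
\end{pr}

\begin{proof}
For an $R$-module $L$ put
$$\PC(L)=\Bigl(\colim_N\RHom_{R[S^1]}(\HH(k/R),L[2N])\Bigr)^\wedge_p,$$
where the colimit is taken along $u$. Since $T$ inverts $u$ and has $p$-complete values, it induces a map
$$\PC(L)\to\RHom_{\Fun(\cD,\Mod_R)}\bigl(T(\HH(k/R)),T(L)\bigr),$$
functorial in $L$. So it suffices to lift the class of $\HH(k/R)\to k$ from $\pi_0\PC(k)$ to $\pi_0\PC(R)$.

Choose a quasi-isomorphism of DG $R$-algebras $A\to k$ such that $A_0=R$, $A_i=0$ for $i<0$, and all $A_i$ are free. Then $dA_1=\fm$. Let $(Q,b,B)$ be the normalized mixed complex of $A$. It is spanned by the chains $a_0[a_1|\dots|a_l]$ with $a_0\in A$ and $a_1,\dots,a_l\in A/R$. Such a chain has length $l$ and degree $l+\sum|a_i|\ge 2l$. The differential $b$ is the sum of the Hochschild differential, which lowers the length, and of the differential induced by $d$, which preserves it. The homotopy orbits of $\HH(k/R)$, with the operator $u$, are computed by the $(b,B)$-bicomplex of $Q$ (\cite{ho}). Hence $\PC(L)$ is the $p$-completion of the $2$-periodic complex $\bigoplus_i\Hom_R(Q_i,L)$ with the differential dual to $b+B$. For $L=R$ and $L=k$ the completion can be taken termwise, because the terms are either torsion-free or killed by a fixed power of $p$.

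Define $\lambda_j\colon Q_{2j}\to R$ to be zero on the chains of length less than $j$, and put
$$\lambda_j(1[a_1|\dots|a_j])=(-1)^j\mu_j(da_1,\dots,da_j),\qquad a_i\in A_1.$$
We claim that $\lambda_jb+\lambda_{j+1}B$ vanishes on every chain $c=a_0[a_1|\dots|a_l]$ of degree $2j+1$ with homogeneous entries. We have $l\le j$, and both terms vanish if $l<j$. For $l=j$ there are two cases.

Suppose that $a_0\in R$, one of the other entries $a_i$ lies in $A_2$, and the rest lie in $A_1$. Then $Bc=0$, and $\lambda_j(bc)=\pm a_0\mu_j(\dots,dda_i,\dots)=0$.

Suppose that all entries lie in $A_1$. Each $da_i$ vanishes in $A/R$, so the part of $bc$ of length $j$ is $da_0[a_1|\dots|a_j]$. The entries become even after the shift, so
$$Bc=\sum_{i=0}^j1[a_i|\dots|a_j|a_0|\dots|a_{i-1}].$$
The claim in this case is (\ref{cyc}).

The $\lambda_j$ tend to zero $p$-adically, so $\sum_j\lambda_j$ is a cocycle in $\PC(R)$. For $j\ge1$ the map $\lambda_j$ takes values in $\fm$. Hence the image of this cocycle in $\PC(k)$ is the projection $Q_0=R\to k$, as required.
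\end{proof}

Let $v$ be the valuation of $\cO$ with $v(\pi)=1$, let $s(j)$ be the sum of the digits of $j$ in base $p$, and put $c_j=\pi^j/j!$. We have
\begin{equation}\label{legendre}
\pi c_j=(j+1)c_{j+1},\qquad v(c_j)=j-e\,\frac{j-s(j)}{p-1},
\end{equation}
the second equality being Legendre's formula. Thus $v(c_j)\ge s(j)$ if $e\le p-1$, with equality if $e=p-1$.

\begin{lm}\label{examples}
The ring $R$ has a system of divided products in each of the following cases:
\begin{itemize}
\item[(i)] $\fm^p=0$;
\item[(ii)] $R=\cO/\pi^n$ with $n<\infty$ and $e\le p-1$;
\item[(iii)] $R=\cO$ and $e<p-1$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Put $\mu_j=x_1\cdots x_j/j!$ for $j<p$ and $\mu_j=0$ for $j\ge p$.

(ii) Let $N=p^n-1$. Put $\mu_j=0$ for $j>N$, and
$$\mu_j(\pi r_1,\dots,\pi r_j)=c_jr_1\cdots r_j\qquad\text{for }1\le j\le N.$$
The $r_i$ are determined modulo $\pi^{n-1}$ and $\pi$ divides $c_j$, so $\mu_j$ is well defined and takes values in $\fm$. For $j<N$ relation (\ref{cyc}) follows from (\ref{legendre}). For $j\geq N$ both sides vanish, because $v(c_N)\ge s(N)\ge n$.

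(iii) Put $\mu_j=x_1\cdots x_j/j!$. By (\ref{legendre}), $v(c_j)$ is positive for $j\geq 1$ and tends to infinity.
\end{proof}

\section{Comparison with $\TP$. Proof of the main theorem}
We first specify the $W$-module structure on $\hTP(\cC)$. Let $\bS_W$ be the ring of spherical Witt vectors (\cite[Example 5.2.7]{lu}). It is a connective $p$-complete $E_\infty$-ring with $\pi_0\bS_W=W$ and $\bS_W\otimes_\bS\bF_p=k$. Since $\HH(k/\bF_p)=k$, the map $\THH(\bS_W)\to\bS_W$ is an isomorphism modulo $p$. Therefore $\THH(\cC)=\THH(\cC/\bS_W)$ for every DG category $\cC$ over $k$. In particular, the natural map $\hTP(\cC)\to\hHP(\cC/R)$ is $\bS_W$-linear. The identification $\tau_{\ge0}\TC(\bF_p)=\bZ_p$ (\cite[\S IV.4]{ns}) gives an $S^1$-equivariant homomorphism $\bZ_p\to\THH(\bF_p)$, and hence an equivariant homomorphism of $E_\infty$-rings
\begin{equation}\label{Wstr}
W=(\bZ_p\otimes_\bS\bS_W)^\wedge_p\longrightarrow\THH(k).
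\end{equation}
The tensor product in (\ref{comp}) is formed using (\ref{Wstr}).

\begin{pr}\label{criterion}
An admissible morphism on $\cD$ gives rise to a comparison isomorphism which is natural on $\cD$.
\end{pr}

\begin{proof}
The case $R=k$ is known (\cite[Theorem 3.4]{amn}, \cite[Theorem 6.7]{bms}). We need it in the following form.

\begin{lm}\label{modp}
Up to homotopy, the truncation $\THH(k)\to k$ extends uniquely to an equivariant $\THH(k)$-linear map $\THH(k)/p\to k$. For every equivariant $\THH(k)$-module $X$, this map induces an isomorphism $X^{tS^1}/p\iso(X\otimes_{\THH(k)}k)^{tS^1}$.
\end{lm}

\begin{proof}
Uniqueness holds because $\pi_1k^{hS^1}=0$. By \cite[\S 6.1, \S 6.2]{bms} we have $\pi_*\THH(k)^{hS^1}=W[\sigma,\tau]/(\sigma\tau-p)$, where $\sigma$ lifts a polynomial generator of $\pi_*\THH(k)$ and $\tau$ becomes invertible in $\TP(k)$. So the extension is the projection $\THH(k)/\sigma\tau\to\THH(k)/\sigma=k$. Its fiber is a shift of $\THH(k)/\tau$, and $(X/\tau)^{tS^1}=0$.
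\end{proof}

Let $\Lambda$ be admissible, and consider the $\bS_W$-linear map
$$\phi\colon\hTP(\cC)\longrightarrow\hHP(\cC/R)\stackrel{\Lambda}{\longrightarrow}T(R).$$
Let $X$ be a perfect $\bS_W$-module, $L$ a complex of $R$-modules, and $\iota\colon X\to L$ an $\bS_W$-linear map. Define
$$\Phi_\iota\colon\hTP(\cC)\otimes_{\bS_W}X\xrightarrow{\ \phi\otimes\iota\ }T(R)\otimes_{R}L\longrightarrow T(L),$$
where the last arrow comes from the lax monoidal structure of the Tate construction. This is a morphism between exact functors of the triple $(X,L,\iota)$, and it is natural on $\cD$.

Call $\iota$ a \emph{model} of a finitely generated $R$-module $L$ if it induces an isomorphism $X\otimes_{\bS_W}W\iso L$. Every such $L$ has a model: choose a resolution $0\to W^a\to W^b\to L\to0$ and let $X$ be the cone of the map $\bS_W^a\to\bS_W^b$ given by the same matrix. The connectivity of a perfect $\bS_W$-module can be checked after base change to $W$. So in any model $X$ is connective, $\pi_0X=L$, and the dual of $X$ is $(-1)$-connective. Hence all maps from $X$ to a $2$-connective module are null, which gives the following lifting property:
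\begin{equation}\label{lifting}
\text{if $X'$ is connective, then every map $X\to\pi_0X'$ lifts to $X'$.}
\end{equation}

We claim that $\Phi_\iota$ is an isomorphism for every model of a module $L$ of finite length. Consider first the model $\bS_W/p\to k$. The map $T(R)\otimes_Rk\to T(k)$ is the $k$-linear extension of the reduction map. By admissibility, the composition of $\phi$ with the reduction is the canonical map $\hTP(\cC)\to\HP(\cC/k)$. It follows that $\Phi_\iota$ is obtained by applying $(\THH(\cC)\otimes_{\THH(k)}-)^{tS^1}$ to
$$\THH(k)\otimes_{\bS_W}\bS_W/p\longrightarrow k\otimes_{\bS_W}k\longrightarrow k.$$
It is an isomorphism by Lemma \ref{modp}. In general we use induction on the length of $L$. If $L=0$, then $X=0$. Otherwise choose a surjection $L\to k$. By (\ref{lifting}) it is covered by a map $X\to\bS_W/p$, whose fiber is a model of $\ker(L\to k)$. The claim follows by exactness.

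Now fix a model $\iota\colon X\to R$. Then $\hTP(\cC)\otimes_{\bS_W}X=\hTP(\cC)\otimes_WR$, so $\Phi_\iota$ is a natural map between the two sides of (\ref{comp}). For Artinian $R$ it is an isomorphism by the claim. If $R$ is a discrete valuation ring, both sides are $p$-complete, and we apply the claim to the model $X/p\to R/p$.

Finally, let $r\in R$. By (\ref{lifting}) there is an endomorphism $\tilde r$ of $X$ with $\iota\tilde r\simeq r\iota$. Its base change to $W$ is multiplication by $r$ on $R$, and $\Phi_\iota\circ(1\otimes\tilde r)\simeq r\Phi_\iota$. Thus $\Phi_\iota$ is $R$-linear on homotopy groups.
\end{proof}

For the negative results we use the normalized mixed complex $Q_a$ of the DG algebra $\cO[\eps]$ with $\eps^2=0$ and $d\eps=a$. It has the basis
$$y_j=(-1)^j\,1[\eps|\dots|\eps],\qquad z_j=(-1)^j\,\eps[\eps|\dots|\eps]\qquad(j\ge0),$$
where both chains have length $j$; their degrees are $2j$ and $2j+1$. The Hochschild differential vanishes, since $\eps^2=0$ and the algebra is graded commutative. Therefore $\delta_a=b+B$ is given by
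\begin{equation}\label{delta}
\delta_ay_j=0,\qquad\delta_az_j=ay_j-(j+1)y_{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{pd}(i)]
The existence statements follow from Lemma \ref{examples} and Propositions \ref{adm} and \ref{criterion}.

Suppose that (a), (b) and (c) all fail. Then either $e=p-1$ and $n=\infty$, or $e\ge p$ and $n>p$. The first case is Theorem \ref{boundary}(i), proved in the next section. In the second case let $\tC$ be a flat DG model of the $R$-algebra $k$. The elements $x_j=\pi^{p-1}j!/\pi^j$ lie in $\cO$, because
$$v(j!)\ge p\lfloor j/p\rfloor\ge j-(p-1).$$
By (\ref{delta}), $\delta_\pi(\sum_jx_jz_j)=\pi^py_0$. Since $Q_\pi$ computes $\HH(k/\cO)$, it follows that $\pi^p=0$ in the ring $\HP_0(k/\cO)$. Hence $\pi^p$ kills $\hHP_0(k/R)$, which is an algebra over that ring.

On the other hand, $\cC=k\otimes_Rk$ is an augmented $k$-algebra. So $\pi_0(\hTP(\cC)\otimes_WR)$ contains $\pi_0(\hTP(k)\otimes_WR)=R$ as a direct summand, and $\pi^p\ne0$ in $R$.
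\end{proof}

\section{The boundary case $e=p-1$}
In this section $R=\cO$ and $e=p-1$, so that $v(c_j)=s(j)$. We prove Theorem \ref{boundary}. For an abelian group $E$ let $U(E)=\bigcap_rp^rE$ be the subgroup of elements of infinite height. The functor $U$ commutes with products.

Let $\cO\langle t\rangle$ be the $p$-adic completion of $\cO[t]$, and put
$$G=\cO\langle t\rangle dt\big/d\,\cO\langle t\rangle,\qquad E_a=\coker\Bigl(\delta_a\colon\prod_{j\ge0}Gz_j\to\prod_{j\ge0}Gy_j\Bigr).$$

\begin{lm}\label{compute}
For $a\in\{0,\pi\}$ we have $\hHP_1(A_a/\cO)\simeq E_a$. Moreover, $\pi_1(\hTP(k[t,\eps])\otimes_W\cO)\simeq E_0$.
\end{lm}

\begin{proof}
The mixed complex of $\cO[t]$ is quasi-isomorphic to $(\cO[t]\oplus\cO[t]dt,0,d)$. By the Eilenberg--Zilber theorem for cyclic modules (\cite[\S4.3]{l}), its tensor product with $Q_a$ computes $\HP(A_a/\cO)$. After completion we get the $2$-periodic complex
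$$\prod_{j\geq 0}(\Omega\, y_j\oplus\Omega\, z_j),\qquad\Omega=\cO\langle t\rangle\oplus\cO\langle t\rangle dt,$$
with the differential $\delta_a\pm d$. The constants $\cO\subset\Omega$ give a direct summand. It has no odd homology, since $\delta_a$ is injective on $\prod\cO z_j$. On $t\cO\langle t\rangle$ the map $d$ is injective with cokernel $G$. So the complementary summand is quasi-isomorphic to $\prod(Gy_j\oplus Gz_j)$, with $G$ placed in odd degree. Its odd homology is $E_a$.

For the second assertion we use an argument from \cite{ammn}. The algebra $W[t,\eps]$ with zero differential is the base change of the ring spectrum $\bS[t]\otimes_\bS(\bS\oplus\bS[1])$, where the second factor is the trivial square-zero extension. Let $X$ be the topological Hochschild homology of this ring spectrum. Then (\ref{Wstr}) gives a $W$-linear equivariant map
$$\HH(W[t,\eps]/W)=W\otimes_\bS X\longrightarrow\THH(k)\otimes_\bS X=\THH(k[t,\eps]).$$
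The composition $W/p\to\THH(k)/p\to k$ is an isomorphism. By Lemma \ref{modp}, the displayed map therefore induces an isomorphism of Tate constructions modulo $p$. Thus $\hHP(W[t,\eps]/W)\simeq\hTP(k[t,\eps])$, and it remains to tensor with the finite free $W$-module $\cO$.
\end{proof}

\begin{lm}\label{ulm}
The group $U(E_0)$ is torsion-free. The group $U(E_\pi)$ is non-zero and is killed by $\pi$.
\end{lm}

\begin{proof}
By (\ref{delta}), $E_0=G\times\prod_{j\ge1}G/jG$, so $U(E_0)=U(G)$. Let $\eta=\sum_{m\geq 1}w_mt^{m-1}dt$ represent an element of $U(G)$. The $m$-th coefficient defines a homomorphism $G\to\cO/m$, so $w_m/m\in\cO$ for all $m$. If $p\eta$ is exact, then $pw_m/m\to0$. Hence $w_m/m\to0$ and $\eta$ is exact. This proves the first assertion.

Next we show that $\pi U(E_\pi)=0$. Let $E'$ be defined in the same way as $E_\pi$, with both products taken over $j\ge1$. The rule $y_0\mapsto y_1$, $y_j\mapsto\pi y_j$ for $j\geq 1$, defines a map $E_\pi\to E'$. Its composition with the obvious map $E'\to E_\pi$ is multiplication by $\pi$. So it suffices to prove that $U(E')=0$. For $j\ge1$ let $j^+$ be the least power of $p$ strictly greater than $j$, and put
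$$y'_j=y_j-\frac{c_j}{c_{j^+}}\,y_{j^+}.$$
The coefficient lies in $\cO$, because $v(c_{j^+})=1\le v(c_j)$. The substitution is unitriangular, so it identifies $\prod_{j\ge1}Gy'_j$ with $\prod_{j\ge1}Gy_j$. By (\ref{legendre}) and (\ref{delta}),
$$\delta_\pi z_j=\begin{cases}\pi y'_j-(j+1)y'_{j+1}&\text{if }j+1<j^+,\\ \pi y'_j&\text{if }j+1=j^+.\end{cases}$$
In these coordinates $\delta_\pi$ is a product of finite blocks, indexed by the intervals $p^r\le j<p^{r+1}$. Each block is a triangular matrix with $\pi$ on the diagonal. Thus $E'$ is a product of modules each of which is killed by a power of $\pi$, and $U(E')=0$.

It remains to find a non-zero element of $U(E_\pi)$. Consider
$$g=\sum_{r\ge0}p^rt^{p^r-1}dt.$$
The partial sums of this series are exact, and its tail starting from the $r$-th term is divisible by $p^r$. So the class of $g$ lies in $U(G)$, and the class of $gy_0$ lies in $U(E_\pi)$. Suppose that the latter class is zero. Then
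$$gy_0=\delta_\pi\Bigl(\sum_j\eta_jz_j\Bigr)+\sum_jdf_j\,y_j$$
for some $\eta_j\in\cO\langle t\rangle dt$ and $f_j\in\cO\langle t\rangle$. Choose $r$ such that the coefficient of $t^{p^r}$ in $f_0$ is divisible by $\pi$, and let $h_j$ be the coefficient of $t^{p^r}$ in $f_j$. Taking the coefficient of $t^{p^r-1}dt$, we find that
\begin{equation}\label{contr}
p^r\Bigl(y_0-\sum_jh_jy_j\Bigr)\in\delta_\pi\Bigl(\prod_j\cO z_j\Bigr).
\end{equation}
Put $n=er+1$ and $N=p^n-1$, and consider the functional
$$\prod_j\cO y_j\to\cO/\pi^n,\qquad\sum_jx_jy_j\mapsto\sum_{j\le N}c_jx_j.$$
It kills the image of $\delta_\pi$, by (\ref{legendre}) and because $v(c_N)\ge n$. Since $\pi$ divides $h_0$ and all $c_j$ with $j\ge1$, it takes the left-hand side of (\ref{contr}) to $p^r$ times a unit. This is non-zero in $\cO/\pi^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
(i) The assertions about $A_0$ and $A_\pi$ follow from Lemmas \ref{compute} and \ref{ulm}.

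The conic $Y$ is the blow-up of $\bP^1_\cO$ at a $k$-point of the special fiber, which is regularly embedded of codimension two. By the blow-up formula (\cite{t}, \cite{bs}), $\Perf(Y)$ has an $\cO$-linear semiorthogonal decomposition with components $\Perf(k)$ and $\Perf(\bP^1_\cO)$. Hence $\Perf(Y\times\bA^1)$ has one with components $\Perf(A_\pi)$, $\Perf(\cO[t])$ and $\Perf(\cO[t])$; note that $A_\pi$ is a flat model of $k[t]$. Both sides of (\ref{comp}) take semiorthogonal decompositions to direct sums. On the right-hand side $\pi_1$ therefore has $E_\pi$ as a summand, so $U(\pi_1)$ has non-zero torsion. The algebra $k[t]$ is a retract of $k[t,\eps]$. So on the left-hand side $\pi_1$ is a summand of $E_0^{\oplus3}$, and $U(\pi_1)$ is torsion-free.

(ii), (iii) Let $\cD$ be the point $\{\tC\}$ in case (ii), and the full subcategory from the statement in case (iii). By Proposition \ref{criterion} it suffices to find an admissible morphism on $\cD$. Put
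$$M=\hHP(\tC/\cO),\qquad M'=\hHP(\cC/\cO),\qquad\cN=\RHom_{\Fun(\cD,\Mod_\cO)}(M',M).$$
Limits and colimits over $\cD$ are formed in a larger universe if necessary. The canonical map is an element of $\pi_0(\cN/\pi)$. The obstruction to lifting it to $\pi_0\cN$ is its boundary $o\in\pi_{-1}\cN$. For finite $n$ write $\cO_n=\cO/\pi^n$. Lemma \ref{examples}(ii) and Proposition \ref{adm} give a natural map
$$M'\longrightarrow\HP(\cC/\cO_n)\stackrel{\Lambda}{\longrightarrow}\HP(\tC\otimes_\cO\cO_n/\cO_n)=M/\pi^n,$$
which lifts the canonical map to $\pi_0(\cN/\pi^n)$. The class $o$ is $\pi^{n-1}$ times the boundary of this lift. Hence $o\in U(\pi_{-1}\cN)$, and it is enough to show that this group is zero.

In case (ii) let $M_i$ and $M'_i$ be the homology modules of $M$ and $M'$. Every complex over $\cO$ is quasi-isomorphic to its homology, so
$$\pi_{-1}\cN\simeq\prod_i\Hom(M'_{i+1},M_i)\times\prod_i\Ext^1(M'_i,M_i).$$
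The first factor is separated because the $M_i$ are. Consider an extension of $M'_i$ by $M_i$ whose class is divisible by every power of $\pi$. All its boundary maps $M'_i[\pi^n]\to M_i/\pi^nM_i$ vanish, so $M_i$ is a pure submodule of the extension. The module $M_i$ is derived complete and separated, hence complete. Over a complete discrete valuation ring, a pure submodule which is separated and complete is a direct summand (\cite[Theorem 23]{ka}). So the extension splits, and $U(\pi_{-1}\cN)=0$.

In case (iii) let $H=\HH(\tC/\cO)$, and let $(-)^\vee=\RHom_\cO(-,\cO[1/p]/\cO)$ be the Matlis duality. Periodic cyclic homology is the limit of cyclic homology along $u$, so
$$M=\lim_{n,N}M_{n,N},\qquad M_{n,N}=(H/\pi^n)_{hS^1}[-2N].$$
By the assumption on $\HH(\cC/k)$, each homology module of $M_{n,N}$ has finite length. Hence $M_{n,N}=M_{n,N}^{\vee\vee}$. It follows that $M=K^\vee$, where $K=\colim M_{n,N}^\vee$ is a contravariant functor on $\cD$ with $K[1/p]=0$. Then $\cN$ is the Matlis dual of the coend of $K\otimes_\cO M'$ over $\cD$, and this coend also vanishes after inverting $p$. Thus $\pi_{-1}\cN=\Hom(L,\cO[1/p]/\cO)$ for a torsion module $L$. A homomorphism divisible by $\pi^n$ vanishes on $L[\pi^n]$, so $U(\pi_{-1}\cN)=0$.
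\end{proof}

\begin{rem}
By Theorem \ref{boundary}(i), the isomorphisms modulo $\pi^n$ given by Theorem \ref{main} cannot be chosen compatibly for all $n$. It also shows that for $p=2$ no invariant of the reduction $\cC$ computes $\hHP(\tC/W)$ for all $\tC$, so that replacing $\TP$ by another theory does not repair the comparison.
\end{rem}

\section{Periodic cyclic homology and divided power thickenings}
In this section we prove Theorem \ref{pd}(ii). It is a consequence of the following statement.

\begin{pr}\label{kill}
There exist a finite local $k$-algebra $R$ with residue field $k$, a nilpotent divided power structure on its maximal ideal, and a non-zero element $\omega\in R$ whose image in $\HP_0(k/R)$ is zero.
\end{pr}

Indeed, let $\tC$ be a flat DG model of the $R$-algebra $k$. Then $\HP_0(\tC/R)$ is killed by $\omega$. The $k$-algebra $\cC=k\otimes_Rk$ is augmented, so both $\pi_0(\hTP(\cC)\otimes_WR)$ and $\HP_0(\cC\otimes_kR/R)$ contain $R$ as a direct summand, and they are not killed by $\omega$.

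\begin{proof}
Put $q=2p-1$ and $\ell=2p-2$. Consider the directed graph with vertex set $V_0\sqcup\dots\sqcup V_{\ell+1}$, where $V_0=\{\alpha\}$, $V_{\ell+1}=\{\beta\}$, and $V_1,\dots,V_\ell$ are copies of $\{1,\dots,q\}$. There is one edge from each vertex of $V_i$ to each vertex of $V_{i+1}$. We call the vertices other than $\alpha$ and $\beta$ \emph{inner}. Take a variable $x_{vw}$ for each edge $v\to w$. Let $R'$ be the quotient of $k[x_{vw}]$ by the products of two variables, possibly equal, whose edges have the same inner source or the same inner target. Every edge has an inner end, so all variables have square zero in $R'$. Put
$$R=R'\big/(\rho_{v'v''}),\qquad\rho_{v'v''}=\sum_{v\in V_i}x_{v'v}x_{vv''}\quad(v'\in V_{i-1},\ v''\in V_{i+1},\ 1\le i\le\ell).$$

Divided powers descend to the quotient by an ideal generated by elements all of whose divided powers lie in that ideal (\cite[\S3]{bo}). The ring $R'$ is the quotient of the divided power polynomial algebra by the elements $x_{vw}^{[j]}$, $j\ge2$, and by the above monomials. So it inherits divided powers $\gamma_j$, and for $j\ge2$ they vanish on all monomials of positive degree. Since $\ell\ge2$, one of $v'$, $v''$ is inner, so the product of any two summands of $\rho_{v'v''}$ is zero in $R'$. Hence $\gamma_j(\rho_{v'v''})=0$ for $j\ge2$, and the divided powers descend to $R$. They satisfy $\gamma_j(\fm)\subset\fm^j$, so they are nilpotent.

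Let $M$ be the complex of free $R$-modules with basis $V_i$ in degree $\ell+1-i$ and with $dv=\sum_wx_{vw}w$. The relations $\rho_{v'v''}$ say that $d^2=0$. We have $M_0=R$. We shall find $\omega$ by mapping an acyclic complex to $M^{\otimes p}$, equivariantly for the symmetric group $\Sigma_p$.

Let $P=\{1,\dots,p\}$. For $J\subset P$ let $F(J)$ be the $k$-vector space with basis the injections $J\to\{1,\dots,q\}$. For $\nu\notin J$ let $\sigma_\nu\colon F(J)\to F(J\cup\nu)$ send an injection to the sum of its injective extensions. These maps commute, so $F$ is a commutative cube. For $J'\subset J$ put
$$H(J,J')=F(J)\Big/\sum_{\nu\in J'}\sigma_\nu F(J\setminus\nu),\qquad H=H(P,P).$$

\begin{lm}\label{chess}
{\normalfont (i)} For every $J'\subset P$, the total complex of the cube $\{H(J,J')\}_{J'\subset J\subset P}$ is a left resolution of $H$.

{\normalfont (ii)} The trivial representation of $\Sigma_p$ is a direct summand of $H^{\otimes\ell}$.
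\end{lm}

\begin{proof}
(i) The chessboard complex $\Delta_{m,m'}$ is the simplicial complex whose simplices are the non-empty partially defined injections from an $m$-element set to an $m'$-element set. For $m\geq 1$ and $m'\ge2m-1$ it has dimension $m-1$ and is $(m-2)$-connected (\cite[Theorem 1.1]{blvz}). So its reduced cohomology is concentrated in the top degree.

Let $J'\subset J$ and $m=|J'|$. We claim that the total complex of the face $\{F(I)\}_{J\setminus J'\subset I\subset J}$ is a resolution of $H(J,J')$. This is clear for $m=0$. For $m\ge1$ the complex is a direct sum, over the injections defined on $J\setminus J'$, of reduced cochain complexes of $\Delta_{m,m'}$, where
$$m'=q-|J|+m\ge p-1+m\ge2m-1.$$
The claim follows. In particular, the total complex of the whole cube $F$ is a resolution of $H$. Taking its homology first in the directions belonging to $J'$, we obtain (i).

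(ii) With the Koszul signs, the total complex of $F$ gives an exact sequence of $k[\Sigma_p]$-modules
$$0\to\sgn\to L_{p-1}\to\dots\to L_1\to L_0\to H\to0,\qquad L_i=\bigoplus_{|J|=p-i}F(J).$$
The module $L_0$ is free. For $0<i<p$ the module $L_i$ is induced from the subgroup $\Sigma_i\times\Sigma_{p-i}$ of order prime to $p$, so it is projective. Thus $H\simeq\sgn[p]$ in the stable module category of $\Sigma_p$. Since $\ell$ is even, $H^{\otimes\ell}\simeq k[p\ell]$. The Tate cohomology ring of $\Sigma_p$ has an invertible element of degree $2p-2=\ell$, so $k[p\ell]\simeq k$. By the Krull--Schmidt theorem, $H^{\otimes\ell}$ is the direct sum of $k$ and a projective module.
\end{proof}

For $r\ge0$ we define a $p$-fold complex indexed by the tuples $(l_1,\dots,l_p)\in\{0,\dots,r+1\}^p$. Put $J_i=\{\nu:l_\nu\ge i\}$. The corresponding term is
$$H(J_1,J_2)\otimes_k\dots\otimes_kH(J_r,J_{r+1}),$$
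and its $\nu$-th degree is $r+1-l_\nu$. The $\nu$-th differential raises $l_\nu$ from $i$ to $i+1$, that is, it adds $\nu$ to $J_{i+1}$. It acts by the projection on the $i$-th factor, if $i\ge1$, and by $\sigma_\nu$ on the $(i+1)$-st factor, if $i<r$. These differentials commute and have square zero. Let $Z^{(r)}$ be the total complex. The group $\Sigma_p$ acts on it with the Koszul signs, and its term of degree zero is $H^{\otimes r}$.

\begin{lm}\label{acyclic}
The complexes $Z^{(r)}$ are acyclic.
\end{lm}

\begin{proof}
The complex $Z^{(0)}$ is the $p$-th tensor power of the cone of the identity of $k$. For $r\ge1$ define a map $Z^{(r)}\to H\otimes_kZ^{(r-1)}$ to be zero on the terms with $J_1\ne P$, and to be induced by the projection $H(P,J_2)\to H$ on the other terms. It is a chain map, since the images of all $\sigma_\nu$ vanish in $H$. Filter both sides by $|J_2|+\dots+|J_{r+1}|$. On the associated graded complexes only the differentials that change $J_1$ survive, and the induced map is a quasi-isomorphism by Lemma \ref{chess}(i). The lemma follows by induction.
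\end{proof}

\begin{lm}\label{paths}
There is a $\Sigma_p$-equivariant chain map $\psi\colon Z^{(\ell)}\to M^{\otimes p}$ which in degree zero induces an injection of the coinvariants $(H^{\otimes\ell})_{\Sigma_p}$ into $R$.
\end{lm}

\begin{proof}
Call paths in the graph \emph{disjoint} if no two of them share an inner vertex. A basis vector of $F(J_1)\otimes\dots\otimes F(J_\ell)$ is an ordered collection of $p$ disjoint paths starting at $\alpha$, of lengths $l_1,\dots,l_p$. Let $\psi$ send it to the tensor product of the endpoints of the paths, multiplied by the product of the variables along all of them.

The same expression is zero for a collection of paths that are not disjoint, by the relations in $R'$. So, in the image, a sum over the unoccupied vertices of some $V_i$ may be replaced by the sum over all vertices of $V_i$. This shows that $\psi$ takes the defining relations of $H(J_i,J_{i+1})$ to multiples of the elements $\rho_{v'v''}$, and that $\psi$ commutes with each of the $p$ differentials. Equivariance is clear.

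Grade $R'$ and $R$ by the free abelian group on the vertices, with $\deg x_{vw}=[w]-[v]$. Consider the components of degree $\chi=p[\beta]-p[\alpha]$. In a non-zero monomial of $R'$ each inner vertex has at most one incoming and at most one outgoing edge. Hence the non-zero monomials of degree $\chi$ correspond to unordered collections of $p$ disjoint paths from $\alpha$ to $\beta$, and $R'_\chi=(F(P)^{\otimes\ell})_{\Sigma_p}$.

The kernel of $R'_\chi\to R_\chi$ is spanned by the products $m\rho_{v'v''}$, where $m$ is a non-zero monomial of degree $\chi+[v']-[v'']$. Such a monomial consists of $p-1$ paths from $\alpha$ to $\beta$, a path from $\alpha$ to $v'$, and a path from $v''$ to $\beta$, all of them disjoint; the last two may have length zero. The product $m\rho_{v'v''}$ is the sum over the ways to join the last two paths through an unoccupied vertex. This is the image of a defining relation of $H^{\otimes\ell}$. Therefore $R_\chi=(H^{\otimes\ell})_{\Sigma_p}$.
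\end{proof}

By Lemma \ref{chess}(ii) there is an invariant vector $z\in H^{\otimes\ell}$ with non-zero image in the coinvariants. Put $\omega=\psi(z)$; it is non-zero by Lemma \ref{paths}. The equivariant chain map $k\to M^{\otimes p}$ taking $1$ to $\omega\in M_0^{\otimes p}=R$ factors through $Z^{(\ell)}$. By Lemma \ref{acyclic}, the image of $\omega$ in $\pi_0(M^{\otimes p})^{tC_p}$ is zero, where $C_p\subset\Sigma_p$ is generated by a cycle of length $p$.

The projection $M_0=R\to k$ is a chain map $M\to k$. Moreover, $\HH(k/R)$ is the tensor of $k$ with the space $S^1$ in $E_\infty$-algebras over $R$, so the inclusion $C_p\subset S^1$ gives a $C_p$-equivariant homomorphism $k^{\otimes_Rp}\to\HH(k/R)$. Thus the unit of $\HH(k/R)$ factors $C_p$-equivariantly as
$$R\longrightarrow M^{\otimes p}\longrightarrow k^{\otimes_Rp}\longrightarrow\HH(k/R),$$
and $\omega$ vanishes in $\pi_0\HH(k/R)^{tC_p}$. For a complex of abelian groups $X$ with an action of the circle one has $X^{tC_p}=X^{tS^1}/p$ (\cite[Lemma IV.4.12]{ns}). Since $p=0$ in $R$, it follows that $\HP_0(k/R)$ injects into $\pi_0\HH(k/R)^{tC_p}$. Hence $\omega=0$ in $\HP_0(k/R)$.
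\end{proof}

\begin{rem}
(i) The noncommutative Poincar\'e lemma \cite[Theorem 2]{pv} concerns the divided power algebra in one variable, and \cite[Remark 2.5]{pv} points out that its proof does not extend to other split thickenings. Theorem \ref{pd}(ii) shows that the statement does not extend either.

(ii) For $p=2$ the inner vertices span the complete bipartite graph $K_{3,3}$, the space $H$ is one-dimensional, and $\omega$ is the product of the six variables along two disjoint paths. The argument is then a form of van Kampen's obstruction to the planarity of $K_{3,3}$. The construction was suggested by Koblitz's example of an ideal without divided powers (\cite[\S3]{bo}), and by the non-degeneration of the spectral sequence from de Rham cohomology to $\HP$ found by Antieau, Bhatt and Mathew (\cite{abm}).
\end{rem}

\end{document}
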